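\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{informal}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Holant}{Holant}
\DeclareMathOperator{\Stab}{Stab}

\title{A Probabilistic Proof of the Converse of the\\ Real Orthogonal Holant Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthogonal Holant theorem says that an orthogonal change of basis preserves the value of
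every tensor network. Young proved its converse over the reals: two sets of real signatures
that give every network the same value differ by a single orthogonal transformation. We give
a self-contained proof, about a page long, that uses no invariant theory. Transform all the
signatures by one random matrix, drawn uniformly from the sphere centered at zero that passes
through the identity. By Wick's formula, the moments of the result are linear combinations of
Holant values. These moments determine the set of possible outcomes, and the theorem follows.
The invariant-theoretic duality on which the original proof rests is recovered as a
consequence.
\end{abstract}

\section{Introduction}

\paragraph{Holant problems.}
In the Holant framework of Cai, Lu, and Xia \cite{clx}, a counting problem is specified by a
set $\cF$ of tensors, called \emph{signatures}. An instance places signatures on the vertices
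of a multigraph, and its \emph{Holant value} is the number obtained by contracting along all
edges. Matchings, colorings, and graph homomorphisms can all be counted in this way. Valiant's
Holant theorem \cite{valiant} implies that $\cF$ and any orthogonal transform of $\cF$ are
\emph{Holant-indistinguishable}: they give the same value to every instance. Xia \cite{xia}
conjectured a converse to Valiant's theorem. The general bipartite form of the conjecture
fails \cite{cgw}, but Young \cite{young} established the real orthogonal form.

\begin{informal}[Theorem~\ref{thm:main}, informal]
The Holant values of a set of real signatures determine that set up to one real orthogonal
transformation.
\end{informal}

This paper gives a simpler proof of Young's theorem in its full generality. The set may be
infinite, and its signatures may be asymmetric and of any arities.

\paragraph{Proofs by invariant theory.}
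Schrijver \cite{schrijver-edge} proved the case of edge coloring models, which have one
symmetric signature of each arity. Young's proof of the general case starts from Schrijver's
characterization of algebras of invariant tensors \cite{schrijver-tensor}, which itself relies
on the First Fundamental Theorem (FFT) of invariant theory. From it Young derives a duality
between gadgets and stabilizer groups. He applies the duality to the direct sum of the two
signature sets, takes a singular value decomposition, and inducts on the domain size. Cai and
Young \cite{cai-young} extend this method to bipartite problems.

The shortest earlier argument we know is the classical one by orbit separation. Polynomial
approximation and Haar averaging show that invariant polynomials separate the orbits of the
orthogonal group $O(q)$ on finite tuples of tensors. Polarization and the FFT for $O(q)$
\cite{weyl} then express each invariant polynomial through Holant values. Bujack et al.\
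\cite{bujack} carry this out for symmetric tensors in dimension three. Complex analogues, with
orbit closures in place of orbits, appear in \cite{cai-young} and \cite[Theorem~2.1]{zhou}.
This argument is brief once the FFT is granted, but the FFT supplies its essential step: the
passage from orthogonal symmetry to perfect matchings.

\paragraph{Random transformations.}
The moments of a Haar-random orthogonal matrix can be expanded over perfect matchings, but the
usual derivation again uses invariant theory \cite{collins}. Our observation is that the
random matrix need not be orthogonal. For a matrix $X$ that is uniform on a sphere in
$\R^{q\times q}$, the matchings come from a one-variable fact: the $m$th moment of a standard
Gaussian counts the perfect matchings of $m$ points. Hence, if $\cF$ and $\cG$ are
indistinguishable, their transforms by $X$ have equal moments, and therefore the same possible
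outcomes. One outcome for $\cG$ is $\cG$ itself, so some matrix $H$ takes $\cF$ to $\cG$.
Orthogonality of $H$ is then free, because an edge already behaves as the identity signature
$I$. We may put $I$ in both sets, and a matrix that takes this signature to itself is
orthogonal.

Compared with orbit separation, this proof keeps one elementary estimate with polynomials and
dispenses with Haar measure, polarization, and the FFT. Compared with Young's, it needs no
gadgets, duality, direct sums, or induction.

The ingredients are standard. Lemma~\ref{lem:wick} is the Isserlis--Wick formula
\cite{isserlis}, Lemma~\ref{lem:moments} is a weak form of the method of moments, and the use
of $I$ to encode orthogonality is common in Holant theory (see \cite[Section~2.3]{young}).
Kunisky, Moore, and Wein \cite[Section~6]{kmw} apply Wick's formula to tensors transformed by
a Gaussian matrix in order to study hypothesis testing. Assaad \cite{assaad} relates the
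moments of a polynomial at correlated Gaussian vectors to tensor contractions, and then
invokes Schrijver's theorem and the FFT to separate orbits. Dahlqvist \cite{dahlqvist} proves
the FFT itself probabilistically, using Brownian motion on the group. To our knowledge, the
direct route from spherical moments to the converse of the Holant theorem is new.

\paragraph{Overview.}
Section~\ref{sec:prelim} fixes notation and states the theorem. Section~\ref{sec:proof}
contains the whole proof of the converse. The last two sections are supplements that the
proof does not use: Section~\ref{sec:duality} deduces Young's duality theorem and the FFT for
$O(q)$, and Section~\ref{sec:complex} discusses complex signatures.

\section{Preliminaries and the Main Theorem}
\label{sec:prelim}

\subsection{Holant Problems}
\label{sec:holant}

Fix $q\geq1$ and let $[q]=\{0,\ldots,q-1\}$. A \emph{signature} of \emph{arity} $n\geq0$ is a
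function $F\colon[q]^n\to\R$. We write $(F\otimes F')(\bx,\by)=F(\bx)F'(\by)$ and, for
signatures of equal arity, $\langle F,F'\rangle=\sum_{\bx}F(\bx)F'(\bx)$. Binary signatures
are identified with $q\times q$ matrices.

A \emph{signature set} is a family $\cF=(F_i)_{i\in\Lambda}$ with an arbitrary index set
$\Lambda$; repeated signatures are allowed. A second set $\cG=(G_i)_{i\in\Lambda}$ is
\emph{similar} to $\cF$ if $F_i$ and $G_i$ have the same arity for each $i$.

A \emph{signature grid} $\Omega$ is a finite multigraph $(V,E)$, possibly with loops, in which
each vertex $v$ has a label $i(v)\in\Lambda$ and an ordering of its incident edge ends. The
degree of $v$ must equal the arity of $F_{i(v)}$. The \emph{Holant value} is
\[
  \Holant_\Omega(\cF)=\sum_{\sigma\colon E\to[q]}\ \prod_{v\in V}F_{i(v)}(\sigma|_v),
\]
where $\sigma|_v$ lists, in order, the values of $\sigma$ on the edge ends at $v$. As in
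\cite{young}, a grid may also contain vertexless loops, each of which multiplies the value
by $q$. Similar sets $\cF$ and $\cG$ are \emph{Holant-indistinguishable} if
$\Holant_\Omega(\cF)=\Holant_\Omega(\cG)$ for all $\Omega$.

A vertex carrying the identity matrix $I$ only forces its two inputs to agree. Erasing it and
joining its two edge ends preserves the Holant value. Consequently, \emph{indistinguishable
sets remain indistinguishable when $I$ is adjoined to both under a common new label}.

\begin{definition}[$\delta_M$]
Let $\mathcal M_n$ be the set of perfect matchings of $\{1,\ldots,n\}$. It is empty for odd
$n$, and $\mathcal M_0$ consists of the empty matching. For $M\in\mathcal M_n$ and any
$n$-tuple $\bx$, put $\delta_M(\bx)=1$ if $x_a=x_b$ for all $\{a,b\}\in M$, and
$\delta_M(\bx)=0$ otherwise.
\end{definition}

Take $p$ vertices with labels $i_1,\ldots,i_p$, and number their inputs consecutively from $1$
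to $n$. Joining the inputs according to $M\in\mathcal M_n$ produces a grid $\Omega_M$, and by
definition
\begin{equation}
  \label{eq:grid}
  \Holant_{\Omega_M}(\cF)=\langle\delta_M,\,F_{i_1}\otimes\cdots\otimes F_{i_p}\rangle.
\end{equation}
Every grid without vertexless loops has this form.

\subsection{The Holant Theorem}

\begin{definition}[$X\cdot F$]
For any $X\in\R^{q\times q}$, invertible or not, and any $n$-ary signature $F$, define
\[
  (X\cdot F)(\bx)=\sum_{\by\in[q]^n}X_{x_1y_1}\cdots X_{x_ny_n}F(\by).
\]
For a signature set, let $X\cdot\cF=(X\cdot F_i)_{i\in\Lambda}$.
\end{definition}

Directly from the definition,
\[
  I\cdot F=F,\qquad X\cdot I=XX^\top,\qquad
  X\cdot(F\otimes F')=(X\cdot F)\otimes(X\cdot F').
\]

\begin{proposition}[The Orthogonal Holant Theorem]
\label{prop:holant}
For $H\in O(q)$, the sets $\cF$ and $H\cdot\cF$ are Holant-indistinguishable.
\end{proposition}

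\begin{proof}
Up to the order of its inputs, $\delta_M$ is a tensor power of $I$. Since $H^\top H=I$, we
have $H^\top\cdot\delta_M=\delta_M$. Therefore
$\langle\delta_M,H\cdot K\rangle=\langle H^\top\cdot\delta_M,K\rangle=\langle\delta_M,K\rangle$
for every $K$ of the same arity. Now apply \eqref{eq:grid}.
\end{proof}

\begin{theorem}[Main Theorem; Young \cite{young}]
\label{thm:main}
Let $\cF$ and $\cG$ be similar sets of real signatures on $[q]$. Each of the following
conditions implies the other.
\begin{enumerate}[label=(\roman*)]
  \item $\Holant_\Omega(\cF)=\Holant_\Omega(\cG)$ for every signature grid $\Omega$.
  \item $H\cdot\cF=\cG$ for some real orthogonal matrix $H$.
\end{enumerate}
\end{theorem}

\section{Random Transformations: The Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We need two classical facts about a random point on a sphere, and we prove both. In the two
lemmas, $D$ is a nonempty finite set, $S=\{u\in\R^D:\|u\|=r\}$ is a Euclidean sphere of radius
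$r>0$, and $X$ is uniformly distributed on $S$. The first lemma computes the moments of $X$.

\begin{lemma}[Wick's formula]
\label{lem:wick}
For each $n\geq0$ there is a constant $c_n$ such that, for all $d_1,\ldots,d_n\in D$,
\[
  \E[X_{d_1}\cdots X_{d_n}]=c_n\sum_{M\in\mathcal M_n}\delta_M(d_1,\ldots,d_n).
\]
\end{lemma}

\begin{proof}
Let $Z\in\R^D$ have independent standard Gaussian coordinates. Then
$\E[Z_d^m]=|\mathcal M_m|$, since both sides equal $(m-1)(m-3)\cdots1$ for even $m$ and $0$
for odd $m$. If $d$ occurs $m_d$ times among $d_1,\ldots,d_n$, then
\[
  \E[Z_{d_1}\cdots Z_{d_n}]=\prod_{d\in D}|\mathcal M_{m_d}|
  =\sum_{M\in\mathcal M_n}\delta_M(d_1,\ldots,d_n),
\]
because the last sum counts the ways to match, for each $d$, the occurrences of $d$ among
themselves. The density of $Z$ depends only on $\|Z\|$, so $Z$ is distributed as $\rho X$ for
a random scalar $\rho>0$ independent of $X$. Take $c_n=1/\E[\rho^n]$.
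\end{proof}

The second lemma says that moments determine the set of outcomes.

\begin{lemma}
\label{lem:moments}
Let $f,g\colon S\to\R^N$ be continuous. If $\E[P(f(X))]=\E[P(g(X))]$ for every monomial $P$ in
$N$ variables, then $g(S)\subseteq f(S)$.
\end{lemma}

\begin{proof}
Suppose $v\in g(S)\setminus f(S)$. By compactness there are $\varepsilon,R>0$ such that
\[
  2\varepsilon\leq\|f(u)-v\|^2\leq R
  \quad\text{and}\quad
  \|g(u)-v\|^2\leq R
  \qquad\text{for all }u\in S.
\]
The set $\{u\in S:\|g(u)-v\|^2<\varepsilon\}$ is nonempty and open in $S$, so it has
probability $\alpha>0$. By linearity, the hypothesis holds for the polynomial
$P(w)=(R-\|w-v\|^2)^k$, which is nonnegative on $g(S)$. Thus
\[
  \alpha(R-\varepsilon)^k\leq\E[P(g(X))]=\E[P(f(X))]\leq(R-2\varepsilon)^k
\]
for all $k\geq1$. This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:holant} gives (ii)~$\Rightarrow$~(i). Assume (i), and adjoin $I$ to both
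sets; as noted in Section~\ref{sec:holant}, (i) still holds. Let $X$ be uniform on the sphere
\[
  S=\Big\{U\in\R^{q\times q}:\sum_{x,y\in[q]}U_{xy}^2=q\Big\},
\]
which contains the identity matrix. Lemma~\ref{lem:wick} with $D=[q]^2$ reads
\begin{equation}
  \label{eq:wick}
  \E[X_{x_1y_1}\cdots X_{x_ny_n}]=c_n\sum_{M\in\mathcal M_n}\delta_M(\bx)\,\delta_M(\by).
\end{equation}

Fix a finite $J\subseteq\Lambda$. For $U\in S$, let $f(U)$ be the vector of all entries of the
signatures $U\cdot F_i$ with $i\in J$, and define $g(U)$ in the same way from $\cG$. Let $P$
be a monomial in the coordinates of these vectors. A product of entries of signatures is an
entry of their tensor product, so
\[
  P(f(X))=\big(X\cdot(F_{i_1}\otimes\cdots\otimes F_{i_p})\big)(\bx)
\]
for labels $i_1,\ldots,i_p\in J$ and a tuple $\bx\in[q]^n$ that depend only on $P$. Taking
expectations and using \eqref{eq:wick} and then \eqref{eq:grid}, we obtain
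\begin{equation}
  \label{eq:key}
  \begin{split}
  \E[P(f(X))]
  &=c_n\sum_{M\in\mathcal M_n}\delta_M(\bx)\,
     \langle\delta_M,\,F_{i_1}\otimes\cdots\otimes F_{i_p}\rangle\\
  &=c_n\sum_{M\in\mathcal M_n}\delta_M(\bx)\,\Holant_{\Omega_M}(\cF).
  \end{split}
\end{equation}
The same formula holds for $g$ and $\cG$, so (i) gives $\E[P(f(X))]=\E[P(g(X))]$. By
Lemma~\ref{lem:moments}, $g(I)\in f(S)$. In other words, the closed set
\[
  S_J=\{U\in S:U\cdot F_i=G_i\text{ for all }i\in J\}
\]
is nonempty.

Since $S_J\cap S_{J'}=S_{J\cup J'}$ and $S$ is compact, some matrix $H$ lies in $S_J$ for
every finite $J$. Then $H\cdot\cF=\cG$. For the adjoined signature this says
$HH^\top=H\cdot I=I$, so $H$ is orthogonal.
\end{proof}

\section{A Consequence of Theorem~\ref{thm:main}: Quantum Gadget Duality}
\label{sec:duality}

Young deduces Theorem~\ref{thm:main} from a duality theorem \cite[Section~4]{young}, which
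builds on \cite{schrijver-tensor} and extends a result of Regts \cite{regts}. With an
independent proof of Theorem~\ref{thm:main} in hand, we can reverse that deduction.

\begin{definition}[$\Stab(\cF)$, ${[\cF]_n}$]
Let $\Stab(\cF)=\{H\in O(q):H\cdot\cF=\cF\}$. Adjoin to $\cF$ a variable $n$-ary signature
$A$, and for a grid $\Omega$ over the enlarged set put
$h_\Omega(A)=\Holant_\Omega(\cF\sqcup\{A\})$. If exactly one vertex carries $A$, then
$h_\Omega(A)=\langle K,A\rangle$ for a unique $K$. This $K$ is the signature of the
\emph{gadget} obtained by deleting that vertex and leaving its edges dangling. Let $[\cF]_n$
be the linear span of all such $K$; its elements are the $n$-ary \emph{quantum gadget}
signatures.
\end{definition}

Like Schrijver \cite{schrijver-tensor}, we use the Stone--Weierstrass theorem. We need it in
the following form. Let $\mathcal A$ be an algebra of continuous real functions on a compact
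metric space, containing the constants. If $t$ is a continuous real function, and $t(a)=t(a')$
whenever all members of $\mathcal A$ agree at $a$ and $a'$, then $t$ is a uniform limit of
members of $\mathcal A$.

\begin{corollary}[Duality \cite{young}]
\label{cor:duality}
An $n$-ary signature belongs to $[\cF]_n$ if and only if it is fixed by every
$H\in\Stab(\cF)$.
\end{corollary}

\begin{proof}
Let $K$ be a gadget signature and $H\in\Stab(\cF)$. Since $H^\top\in\Stab(\cF)$,
Proposition~\ref{prop:holant} gives $\langle K,H^\top\cdot A\rangle=\langle K,A\rangle$ for
all $A$, so $H\cdot K=K$. For the reverse inclusion, it now suffices to show that a fixed
signature $T$ orthogonal to $[\cF]_n$ is zero.

Let $\Sigma$ be the unit sphere of $n$-ary signatures, and let $t(A)=\langle T,A\rangle$. The
span $\mathcal A$ of the functions $h_\Omega$ on $\Sigma$ is an algebra containing the
constants, since Holant values multiply under disjoint union and the empty grid has value $1$.
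If all $h_\Omega$ agree at $A$ and $A'$, then Theorem~\ref{thm:main} gives $A'=H\cdot A$ for
some $H\in\Stab(\cF)$, and so $t(A')=t(A)$. Hence $t$ is a uniform limit of members of
$\mathcal A$.

Now let $A$ be uniform on $\Sigma$, and expand $\E[h_\Omega(A)\,t(A)]$ by
Lemma~\ref{lem:wick} with $D=[q]^n$. Each term corresponds to a perfect matching of the
occurrences of $A$. The occurrence in $t$ is matched with one vertex of $\Omega$, which in
effect receives the signature $T$. The other vertices carrying $A$ are matched in pairs. Each
pair is in effect replaced by $n$ copies of $I$, the $j$th of which joins the $j$th edge ends
of the two vertices. After these copies of $I$ are erased, the term is a multiple of
$\langle K,T\rangle$ for a gadget signature $K$, and so it vanishes. Thus
$\E[h(A)\,t(A)]=0$ for all $h\in\mathcal A$. Letting $h$ tend to $t$ gives $\E[t(A)^2]=0$,
so $T=0$.
\end{proof}

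When $\cF$ is empty, its stabilizer is $O(q)$ and $[\cF]_n$ is spanned by the signatures
$\delta_M$. In this case Corollary~\ref{cor:duality} is the FFT for $O(q)$.

\section{A Variation of Theorem~\ref{thm:main}: Complex Signatures}
\label{sec:complex}

Theorem~\ref{thm:main} fails for complex signatures, because the unary signature
$(1,\sqrt{-1})$ is indistinguishable from zero \cite{draisma-regts,young}. Our proof uses real
values only in Lemma~\ref{lem:moments}, where $\|w-v\|^2$ must be a polynomial in $w$. Over
$\mathbb C$ it is a polynomial in $w$ and $\overline w$.

Identity \eqref{eq:key} does hold for complex signatures, and
$\overline{X\cdot F}=X\cdot\overline F$ because $X$ is real. So if
$\cF\sqcup\overline{\cF}$ and $\cG\sqcup\overline{\cG}$ are indistinguishable, with
$\overline{F_i}$ corresponding to $\overline{G_i}$, then the real and imaginary parts of
$f(X)$ have the same joint moments as those of $g(X)$. The rest of the proof applies
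unchanged and gives a real orthogonal $H$ with $H\cdot\cF=\cG$.

\end{document}
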